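\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bg}{\overline{\mathfrak g}}
\newcommand{\bG}{\overline G}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\hG}{\widehat G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
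\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\title[Normalization of Lie algebras of rational vector fields]{Algebraic normalization of transitive Lie algebras of rational vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the pairs $(\fg,\fh)$ for which every transitive realization of $\fg$ by rational vector fields with isotropy $\fh$ is the pull-back of $\Lie(G)$ under a rational map to an algebraic homogeneous space $G/H$: the Lie algebra $\fg$ must be algebraic, $\fh$ must be self-normalizing, and this suffices. We also solve the problem when $\fg$ is only required to lie inside such a pull-back. In this case the answer includes pairs whose isotropy is not self-normalizing, in every dimension at least three.
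\end{abstract}

\maketitle

\section{Introduction}

A homogeneous space $G/H$ of a complex algebraic group carries a transitive Lie algebra of vector fields. A generically finite dominant rational map $X\dashrightarrow G/H$ pulls it back to a transitive Lie algebra of rational vector fields on $X$.

Casale, Loray, Pereira and Touzet showed that some finite-dimensional transitive Lie algebras of rational vector fields can only arise in this way. They proved it for complete Lie algebras (no center, no outer derivations) with self-normalizing isotropy \cite[Theorem 1.1]{CLPT}, and for primitive Lie algebras (maximal isotropy) in dimension at least two \cite[Theorem 1.2]{CLPT}. They also observed that the first result is not optimal. We replace both sufficient conditions by a necessary and sufficient one.

\subsection{Algebraic normalization}
Throughout, $\fg$ is a finite-dimensional complex Lie algebra, $\fh$ is a subalgebra of codimension $n\ge1$ containing no non-zero ideal of $\fg$, and $\fn=N_\fg(\fh)$ is its normalizer.

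A \emph{realization} of $(\fg,\fh)$ on an $n$-dimensional projective manifold $X$ is a Lie algebra morphism $\rho:\fg\to\Der\C(X)$ with the following property: at some point $p\in X$ all the vector fields $\rho(v)$ are regular, and $\rho(v)(p)=0$ exactly when $v\in\fh$. Such a morphism is injective, and every finite-dimensional transitive Lie algebra of rational vector fields is the image of one.

A \emph{homogeneous quotient} of $\rho$ is a dominant rational map $\varphi:X\dashrightarrow G/H$ under which every $\rho(v)$ projects to a fundamental vector field. Here $G$ is a connected algebraic group, not necessarily linear. We may always assume that it acts faithfully, and identify $\Lie(G)$ with the algebra of fundamental vector fields. We call $\rho$ \emph{weakly normalizable} if it has a homogeneous quotient of dimension $n$, so that $\rho(\fg)\subset\varphi^*\Lie(G)$. We call it \emph{normalizable} if one can achieve $\rho(\fg)=\varphi^*\Lie(G)$, which is the conclusion of the two theorems quoted above. Finally, $\fg$ is \emph{algebraic} if it is isomorphic to the Lie algebra of an algebraic group.

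\begin{thm}\label{THM:A}
Let $X$ be a projective manifold carrying a realization of $(\fg,\fh)$. All the realizations of $(\fg,\fh)$ on $X$ are normalizable if, and only if, $\fg$ is algebraic and $N_\fg(\fh)=\fh$.
\end{thm}

\begin{remark}
Both theorems of \cite{CLPT} are special cases. A complete $\fg$ is the Lie algebra of $\Aut(\fg)$. A primitive pair with $n\ge2$ has $\fn=\fh$, and $\fg$ is algebraic by Morozov's classification, see \cite[Section 3]{CLPT}. Theorem \ref{THM:A} also applies to every perfect $\fg$ with $\fn=\fh$, since perfect Lie algebras are algebraic. An example which is neither complete nor primitive is $\mathfrak{sl}_2\ltimes(\C^2\oplus\C^2)$ acting affinely on $\C^4$.
\end{remark}

When $\fh$ is not self-normalizing, a partial normalization survives. Its optimal size is given by the next result.

\begin{thm}\label{THM:B}
Every realization of $(\fg,\fh)$ has a homogeneous quotient of dimension $\dim\fg-\dim N_\fg(\fh)$. If $\fg$ is algebraic, then every projective manifold of dimension $n$ carries a realization of $(\fg,\fh)$ with no homogeneous quotient of larger dimension.
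\end{thm}

\subsection{Non-algebraic Lie algebras}\label{SS:intro2}
If $\fg$ is not algebraic, weak normalization is the most one can ask for. Theorem \ref{THM:B} provides it whenever $\fn=\fh$, and suggests that this condition is again necessary. It is not. To state the correct condition we need some notation.

Let $\bG$ be the smallest algebraic subgroup of $\Aut(\fg)$ whose Lie algebra $\bg$ contains $\ad\fg$. Let $S\subset\bG$ be the stabilizer of $\fh$, and $\fs$ its Lie algebra. Suppose that $(\fg,\fh)$ has a realization and that $\fn/\fh$ is nilpotent. Then the action of $\fs$ on $\fn/\fh$ is triangularizable, and each diagonal coefficient extends uniquely to a linear form on $\bg$ vanishing on $\ad\fg$ (Lemma \ref{L:weights}). We call these linear forms the \emph{weights} of the pair. When $\fn=\fh$ there are none.

A linear form $\lambda$ on the Lie algebra of a connected linear algebraic group is \emph{special} if
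\[
\lambda=q\,d\chi+c\,d\psi,\qquad q\in\Q,\quad c\in\C,
\]
where $\chi$ is an algebraic homomorphism to $\Gm$, and $\psi$ is an algebraic homomorphism to $\Gm$ or to $\Ga$. In particular the zero form is special.

\begin{thm}\label{THM:C}
Let $X$ be a projective manifold carrying a realization of $(\fg,\fh)$. The following assertions are equivalent.
\begin{enumerate}
\item Every realization of $(\fg,\fh)$ on $X$ is weakly normalizable.
\item The Lie algebra $N_\fg(\fh)/\fh$ is nilpotent and no weight of $(\fg,\fh)$ is special.
\item There is an algebraic subgroup $H\subset\bG$ of codimension $n$ such that every realization of $(\fg,\fh)$, on any projective manifold, has $\bG/H$ as a homogeneous quotient.
\end{enumerate}
\end{thm}

\begin{remark}\label{R:example}
For $n\le2$, condition (2) is equivalent to $\fn=\fh$. For every $n\ge3$ it is strictly weaker. For instance, the Lie algebra on $\C^3$ spanned by
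\[
x\partial_x+\alpha z\partial_z,\quad y\partial_y+\beta z\partial_z,\quad \partial_z,\quad x\partial_z,\quad y\partial_z
\]
has $\dim\fn/\fh=1$, and it satisfies (2) exactly when $1,\alpha,\beta$ are linearly independent over $\Q$. These claims are proved in Subsection \ref{SS:examples}.
\end{remark}

\subsection{Earlier work and methods}
Theorem 1.1 of \cite{CLPT} is deduced from a result of Bl\'azquez-Sanz and Casale \cite[Theorem 5.12]{BC}. That result, as stated in \cite{CLPT}, assumes in addition to $\fn=\fh$ that $\fg$ is its own normalizer among germs of vector fields. Non-normalizable realizations of $(\mathfrak{sl}_2,0)$ are constructed in \cite[Section 3.5]{BC}. More recent criteria concern a single object and assume global information about it. In \cite{ABC} one starts from an algebraic pseudogroup and requires a differential Galois group to be finite, and in \cite{MN} the vector fields are assumed to have birational flows. Our conditions, like those of \cite{CLPT}, involve only the pair $(\fg,\fh)$. When they fail, we do not attempt to decide which individual realizations are normalizable.

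The proofs have three ingredients. The first is the map sending a point to its isotropy subalgebra. For group actions this is the classical Tits fibration \cite{Tits}, \cite[Section 1.3]{Brion}. The second is a modification of a realization along its centralizer which creates non-discrete monodromy. It uses the solution of the Riemann--Hilbert problem near the trivial representation, an idea going back to Lappo-Danilevsky. The third is a vanishing lemma for twisted de Rham cohomology of function fields. It reflects the known principle that non-split extensions of rank one connections of infinite order come from curves; see \cite{Arapura,BW} for local systems and \cite{CP} for meromorphic connections. We give a direct proof of the statement we need, which allows irregular singularities and arbitrary ambient varieties.

\section{Homogeneous quotients}

We use the following facts on complex algebraic groups.
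\begin{itemize}
\item[(F1)] Let $\fl$ be a subalgebra of the Lie algebra of a linear algebraic group. The smallest algebraic subgroup $G$ with $\fl\subset\Lie(G)$ is connected, and $[\Lie(G),\Lie(G)]=[\fl,\fl]$, see \cite[\S7]{Borel}.
\item[(F2)] A connected linear algebraic group is a rational variety \cite[\S14]{Borel}.
\item[(F3)] A connected algebraic group is generated by its center and its largest connected linear subgroup $G_{\rm aff}$, see \cite{Ros}. Hence its Lie algebra is also that of a linear group, namely $G_{\rm aff}\times\Ga^k$ for some $k$.
\end{itemize}
For a left action on a manifold $M$, the fundamental vector field of $v$ is $v_M(y)=\frac{d}{ds}\big|_{s=0}\exp(-sv)\cdot y$. With this sign, $v\mapsto v_M$ is a Lie algebra morphism.

\subsection{The isotropy map}\label{SS:isotropy}
Fix a realization on $X$ and identify $\fg$ with its image. Let $U\ni p$ be the Zariski open set where the elements of $\fg$ are regular and span the tangent space. The isotropy subalgebra $\fh_x$ at $x\in U$ is the kernel of the evaluation $\fg\to T_xX$. Thus $\tau(x)=\fh_x$ defines a morphism from $U$ to a Grassmannian of subspaces of $\fg$. Let $Y\simeq\bG/S$ be the $\bG$-orbit of $\fh$ in this Grassmannian.

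\begin{prop}\label{P:isotropy}
The map $\tau$ is a submersion from $U$ to $Y$, and it sends $v\in\fg$ to $(\ad v)_Y$. The kernel of $d\tau_x$ is $N_\fg(\fh_x)/\fh_x$. Moreover
\[
\dim Y=\dim\fg-\dim\fn\qquad\text{and}\qquad \bg=\ad\fg+\fs .
\]
\end{prop}
\begin{proof}
The local flow $\phi^v_s$ of $v\in\fg$ acts on $\fg$ by $(\phi_s^v)_*=e^{-s\ad v}$. Therefore
\begin{equation}\label{E:flow}
\tau(\phi^v_s(x))=e^{-s\ad v}\,\tau(x).
\end{equation}
This shows that $\tau$ sends $v$ to the fundamental vector field of $\ad v$, and it gives the kernel of $d\tau_x$.

Starting from any point of $U$, these flows fill a neighborhood of it. So the preimages under $\tau$ of the $\bG$-orbits are open. As $U$ is connected, $\tau(U)\subset Y$.

The Zariski closure of $\tau(U)$ is also the Zariski closure of the image of any non-empty Euclidean open subset of $U$. By \eqref{E:flow}, it is preserved by $e^{-s\ad v}$ for small $s$. Its stabilizer in $\Aut(\fg)$ is therefore an algebraic group whose Lie algebra contains $\ad\fg$, and so it contains $\bG$. Hence $\tau:U\to Y$ is dominant.

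Each $\fh_x$ is the image of $\fh$ under an automorphism of $\fg$, so $d\tau$ has constant rank $\dim\fg-\dim\fn$. A dominant morphism of constant rank is a submersion. The surjectivity of $d\tau_p$ means that $\bg=\ad\fg+\fs$.
\end{proof}

\subsection{Local description of realizations}\label{SS:local}
Let $\cG$ be the simply connected complex Lie group with Lie algebra $\fg$. The left cosets of the connected subgroup with Lie algebra $\fh$ form a foliation of codimension $n$, and right invariant vector fields descend to its local leaf spaces. Let $\gamma$ be a holomorphic map from an $n$-dimensional manifold to $\cG$, transverse to this foliation. Pulling back from the local leaf spaces, we get a Lie algebra morphism $\rho_\gamma$ from $\fg$ to holomorphic vector fields, characterized by
\begin{equation}\label{E:rho}
\rho_\gamma(v)(x)=\xi\quad\Longleftrightarrow\quad -d\gamma_x(\xi)\,\gamma(x)^{-1}\equiv v \pmod{\Ad(\gamma(x))\fh}.
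\end{equation}
Its isotropy subalgebra at $x$ is $\Ad(\gamma(x))\fh$. The same construction applies to any Lie group and any subalgebra of its Lie algebra.

A realization $\rho$ integrates to a local action of $\cG$. Near $p$ we have $\rho=\rho_\gamma$ for any holomorphic germ $\gamma$ with $\gamma(p)=1$ and $\gamma(x)\cdot p=x$. For $a\in\fn$, define a germ of vector field at $p$ by
\[
W_a(x)=\rho\big(\Ad(\gamma(x))a\big)(x).
\]
It does not depend on the choice of $\gamma$, because $\exp\fh$ acts trivially on $\fn/\fh$. These germs form the local centralizer of $\rho(\fg)$, see \cite[Proposition 2.5]{CLPT}. In general they are transcendental.

\subsection{Twisting a realization}
Let $\fl\subset\fn$ be a subalgebra. We say that a realization is \emph{adapted to $\fl$} if there exist
\begin{itemize}
\item a rational function $t$, regular at $p$, with $t(p)=0$ and $dt_p\ne0$, and
\item a holomorphic germ $E$ at $0\in\C$ with $E(0)\neq0$,
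\end{itemize}
such that $E(t)W_a$ is a rational vector field for every $a\in\fl$.

\begin{prop}\label{P:twist}
Suppose that $(\fg,\fh)$ has a realization on $\PP^n$ adapted to $\fl$. Then every projective manifold $X$ of dimension $n$ carries a realization whose homogeneous quotients all have dimension at most $\dim\fg-\dim(\fh+\fl)$.
\end{prop}
\begin{proof}
Let $\rho$ be the adapted realization. Choose a small polydisc $B=\Delta^n$ centered at $p$, with first coordinate $t$, on which $E(t)$ is holomorphic without zeros and $\rho=\rho_{\gamma_0}$ with $\gamma_0(p)=1$.

\emph{Prescribing the monodromy.} Let $b_1,\dots,b_r$ be a basis of $\fl$, and let $\mathcal L\subset\cG$ be the connected Lie subgroup with Lie algebra $\fl$, endowed with its own manifold structure. Fix distinct points $t_1,\dots,t_{2r}\in\Delta\setminus\{0\}$. For $(a_1,\dots,a_{2r})\in\fl^{2r}$, let $\nu$ be the multivalued $\mathcal L$-valued solution of
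\[
d\nu\,\nu^{-1}=-\sum_{i=1}^{2r}a_i\,\frac{E(t)\,dt}{t-t_i},\qquad\nu(0)=1 .
\]
Continuation along a fixed simple loop around $t_i$ turns $\nu$ into $\nu m_i$, with $m_i\in\mathcal L$. The map $(a_i)\mapsto(m_i)$ is holomorphic, and its differential at $0$ is the isomorphism $(a_i)\mapsto(-2\pi\sqrt{-1}\,E(t_i)a_i)$. By the inverse function theorem, there are arbitrarily small $a_i$ such that
\begin{equation}\label{E:monodromy}
m_j=\exp(\varepsilon b_j),\qquad m_{r+j}=\exp(\sqrt2\,\varepsilon b_j)\qquad(1\le j\le r)
\end{equation}
for some $\varepsilon>0$.

\emph{The new realization.} The vector field $w=\sum_iE(t)W_{a_i}/(t-t_i)$ is rational and regular at $p$. We take the $a_i$ so small that $1+dt(w)$ does not vanish at $p$, and define rational vector fields
\[
\rho'(v)=\rho(v)-\frac{dt(\rho(v))}{1+dt(w)}\,w .
\]
Consider the multivalued map $\gamma=\gamma_0\cdot\nu(t)$. Since $\mathcal L$ normalizes $\fh$, we have $\Ad(\gamma)\fh=\Ad(\gamma_0)\fh$. From $d\gamma\,\gamma^{-1}=d\gamma_0\,\gamma_0^{-1}+\Ad(\gamma_0)(d\nu\,\nu^{-1})$ we obtain, for $\xi\in T_xB$,
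\[
\rho\big(-d\gamma_x(\xi)\,\gamma(x)^{-1}\big)(x)=\xi+dt(\xi)\,w(x).
\]
Where $1+dt(w)\neq0$, the right-hand side is an invertible linear function of $\xi$, and it equals $\rho(v)(x)$ for $\xi=\rho'(v)(x)$. At such points every branch of $\gamma$ is therefore transverse to the foliation and satisfies $\rho_\gamma=\rho'$. In particular $\rho'$ is a realization of $(\fg,\fh)$ on $\PP^n$. Choose a finite surjective morphism $\pi:X\to\PP^n$, \'etale over $p$. Then $\pi^*\rho'$ is a realization on $X$.

\emph{Its homogeneous quotients.} Let $\varphi:X\dashrightarrow M=G/H$ be a homogeneous quotient of $\pi^*\rho'$. The induced morphism $\fg\to\Lie(G)$ integrates to a holomorphic action of $\cG$ on $M$. Remove from $B$ the sets $\{t=t_i\}$ and $\{1+dt(w)=0\}$, the branch locus of $\pi$, and the image under $\pi$ of the set where $\varphi$ is not defined. Call the result $B^\circ$, and let $B'$ be a connected component of the finite covering $\pi^{-1}(B^\circ)$. We regard $\gamma$ as a multivalued map on $B'$.

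Let $\xi\in T_xB'$ and put $v=-d\gamma_x(\xi)\gamma(x)^{-1}$. By \eqref{E:rho}, $\xi$ is the value of $\pi^*\rho'(v)$ at $x$. Hence $d\varphi_x(\xi)=v_M(\varphi(x))$. Thus $\gamma$ and $\varphi$ both move, to first order along $\xi$, by left multiplication by $\exp(-sv)$, and $\gamma^{-1}\cdot\varphi$ has zero differential. Starting from the branch with $\nu(0)=1$, we find a point $y\in M$ such that
\[
\varphi=\gamma\cdot y
\]
on the universal cover of $B'$.

Since $\varphi$ is single-valued, the monodromy of $\nu$ along every loop of $B'$ fixes $y$. The image of $\pi_1(B')$ in $\pi_1(\Delta\setminus\{t_1,\dots,t_{2r}\})$ has finite index, because $\pi_1(B^\circ)$ surjects onto the latter group. So there is $k\ge1$ such that all the $m_i^k$ fix $y$. By \eqref{E:monodromy}, the stabilizer of $y$ contains $\exp(sb_j)$ for all $s$ in the dense subgroup $k\varepsilon(\Z+\sqrt2\,\Z)$ of $\mathbb R$. This stabilizer is a closed complex subgroup of $\cG$, so its Lie algebra contains $\fl$. It also contains $\fh$, since the elements of $\Ad(\gamma(x))\fh$ vanish at $x$, hence at $\varphi(x)=\gamma(x)\cdot y$.

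Finally, the orbit $\cG\cdot y$ contains $\varphi(B')$, which has non-empty interior in $M$. Therefore $\dim M\le\dim\fg-\dim(\fh+\fl)$.
\end{proof}

\subsection{Construction of adapted realizations}

\begin{lemma}\label{L:adapted}
Let $\hG$ be a connected linear algebraic group whose Lie algebra $\hg$ contains $\fg$ as an ideal. Let $\hh\subset\hg$ be a subalgebra with $\fg+\hh=\hg$ and $\fg\cap\hh=\fh$. Let $\mu$ be a special linear form on $\hg$ vanishing on $\fg$, and let $\fl\subset\fn$ be a subalgebra such that
\[
[b,a]\equiv\mu(b)\,a\pmod\fh\qquad\text{for all }b\in\hh,\ a\in\fl .
\]
Then $(\fg,\fh)$ has a realization on $\PP^n$ adapted to $\fl$.
\end{lemma}
\begin{proof}
Write $\mu=q\,d\chi+c\,d\psi$, with $q=k'/k$ and $k\ge1$. Replace $\hG$ by the identity component of $\{(g,z)\in\hG\times\Gm:\chi(g)^{k'}=z^k\}$, which has the same Lie algebra, and replace $\chi$ by $z$. We may thus assume that $q=1$.

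By (F2) and homogeneity, a Zariski neighborhood of $1\in\hG$ is isomorphic to an open subset of an affine space. A general $n$-dimensional affine subspace through $1$ gives a rational map $j:\PP^n\dashrightarrow\hG$ and a point $p$ with $j(p)=1$, such that the image of $dj_p$ is complementary to $\hh$, and such that $d(\psi\circ j)_p\ne0$ if $\psi$ is non-trivial. Formula \eqref{E:rho}, applied to $(\hG,\hh)$ and $j$, defines vector fields $\rho_j(v)$. They are rational because $j$ is. The restriction $\rho$ of $\rho_j$ to $\fg$ is a realization of $(\fg,\fh)$.

A complement of $\fh$ in $\fg$ is also a complement of $\hh$ in $\hg$. So near $p$ we can write $j(x)=\gamma(x)\exp b(x)$, with holomorphic germs $\gamma(x)\in\exp\fg$ and $b(x)\in\hh$ such that $\gamma(p)=1$ and $b(p)=0$. The maps $j$ and $\gamma$ induce the same map to the local leaf space, so $\rho=\rho_\gamma$. As $\fh$ is an ideal of $\hh$, we have for $a\in\fl$
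\[
\Ad(j)a=\Ad(\gamma)\,e^{\ad b}a\equiv e^{\mu(b)}\Ad(\gamma)a\pmod{\Ad(\gamma)\fh}.
\]
Hence $e^{\mu(b)}W_a$ is the rational vector field $x\mapsto\rho(\Ad(j(x))a)(x)$.

The local character of $\hG$ with differential $\mu$ is $\chi\psi^c$ or $\chi e^{c\psi}$, according to the target of $\psi$. It is trivial on $\exp\fg$, so its value at $j(x)$ is $e^{\mu(b(x))}$. If $\psi$ is non-trivial, put $t=\psi\circ j-\psi(1)$. Then $e^{\mu(b)}=(\chi\circ j)E(t)$, with $E(t)=(1+t)^c$ or $E(t)=e^{ct}$. If $\psi$ is trivial, the same identity holds with $E=1$ and $t$ any affine coordinate centered at $p$. Since $\chi\circ j$ is rational, so is $E(t)W_a$.
\end{proof}

\subsection{Proof of Theorems \ref{THM:A} and \ref{THM:B}}
The first assertion of Theorem \ref{THM:B} is contained in Proposition \ref{P:isotropy}. If $\fg$ is algebraic, (F3) gives a connected linear algebraic group $\hG$ with Lie algebra $\fg$. Lemma \ref{L:adapted} applies with $\hh=\fh$, $\mu=0$ and $\fl=\fn$. Proposition \ref{P:twist} then gives the second assertion.

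We turn to Theorem \ref{THM:A}. If $\fg=\Lie(G)$ with $G$ connected and algebraic, then $\bG=\Ad(G)$ and $\bg=\ad\fg$. If moreover $\fn=\fh$, then for any realization the map $\tau:X\dashrightarrow\bG/S$ is dominant and generically finite, and it pulls the fundamental vector fields back to $\rho(\fg)$. Conversely, suppose that all realizations on $X$ are normalizable. Since there is at least one, $\fg$ is algebraic. Theorem \ref{THM:B} then yields $n\le\dim\fg-\dim\fn$, that is, $\fn=\fh$. \qed

\section{Non-algebraic Lie algebras}

\subsection{The weights of a pair}

\begin{lemma}\label{L:weights}
Suppose that $(\fg,\fh)$ has a realization and that $\fn/\fh$ is nilpotent. Then $\fs$ preserves a complete flag of $\fn/\fh$. The linear forms by which it acts on the successive quotients extend uniquely to linear forms on $\bg$ vanishing on $\ad\fg$.
\end{lemma}
\begin{proof}
By (F1) we have $[\fs,\fs]\subset\fs\cap\ad\fg=\ad\fn$, and $\ad\fn$ acts on $\fn/\fh$ by nilpotent operators. The theorems of Engel and Lie give the flag. The linear forms in question vanish on $\ad\fn$, and $\fs/\ad\fn\simeq\bg/\ad\fg$ by Proposition \ref{P:isotropy}.
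\end{proof}

A weight $\lambda$ vanishes on $[\bg,\bg]$, so it comes from the quotient $\bG/[\bG,\bG]\simeq\Gm^k\times\Ga^l$. The invariant $1$-form $\eta_\lambda=\lambda(g^{-1}dg)$ on $\bG$ can therefore be written as
\begin{equation}\label{E:eta}
\eta_\lambda=du+\alpha_0\frac{d\chi_0}{\chi_0}+\sum_{i=1}^r\alpha_i\frac{d\chi_i}{\chi_i},\qquad\alpha_0\in\Q,\quad\alpha_1,\dots,\alpha_r\in\C,
\end{equation}
with homomorphisms $u:\bG\to\Ga$ and $\chi_i:\bG\to\Gm$. We take $r\ge0$ minimal. Then $1,\alpha_1,\dots,\alpha_r$ are linearly independent over $\Q$, and $\chi_1,\dots,\chi_r$ are multiplicatively independent, since a relation of either kind would allow us to shorten the sum. It follows that $\chi_1,\dots,\chi_r$, together with $u$ when $u\ne0$, are algebraically independent. If $\lambda$ is not special, then
\begin{equation}\label{E:cases}
\text{either }\ u=0\text{ and }r\ge2,\qquad\text{or }\ u\ne0\text{ and }r\ge1 .
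\end{equation}

\subsection{A vanishing lemma}
Given a flat connection on an irreducible variety, we denote by $H^i$ the cohomology of its de Rham complex of \emph{rational} forms.

\begin{lemma}\label{L:vanishing}
Let $L$ be the function field of a complex variety. Let $r\ge1$ and $t,x_0,\dots,x_r\in L^*$, with $t$ and $x_1$ algebraically independent. Let $\alpha_0\in\Q$, and let $\alpha_1,\dots,\alpha_r\in\C$ be such that $1,\alpha_1,\dots,\alpha_r$ are linearly independent over $\Q$. Put
\[
\eta=\theta+\sum_{i=0}^r\alpha_i\frac{dx_i}{x_i},
\]
where either
\begin{itemize}
\item[(a)] $\theta=\alpha\,dt/t$ with $\alpha\notin\Q+\Q\alpha_1+\dots+\Q\alpha_r$, or
\item[(b)] $\theta=d(1/t)$.
\end{itemize}
Then the connection $\nabla=d+\eta$ has $H^0=H^1=0$.
\end{lemma}
\begin{proof}
Let $\omega$ be a rational $1$-form with $\nabla\omega=0$. Choose a projective manifold $Z$ with function field $L$ on which $t:Z\to\PP^1$ is a morphism, and such that a simple normal crossing divisor $D$ contains the poles of $\omega$ and the zeros and poles of $t,x_0,\dots,x_r$.

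\emph{Step 1. If $g\in L$ and $\nabla g\wedge dt=0$, then $g=0$.} Otherwise the form $dg/g+\sum\alpha_i\,dx_i/x_i$ restricts to zero on a component $F$ of a general fiber of $t$. The function $x_1$ is not constant on the projective manifold $F$, so it vanishes along a prime divisor of $F$. Taking residues along this divisor gives $\ord(g)+\sum_{i\ge0}\alpha_i\ord(x_i)=0$ with $\ord(x_1)\ne0$, a contradiction. In particular $H^0=0$.

\emph{Step 2. Formal solution along the fiber $t=0$.} Put $\epsilon=0$ in case (a) and $\epsilon=1$ in case (b). On $Z'=t^{-1}(\mathbb A^1)$ consider the coherent sheaves
\[
\cC^j=t^{-\epsilon j}\,\Omega^j_Z(\log D)(ND),
\]
with $N$ so large that $\omega$ is a section of $\cC^1$. They form a complex under $\nabla$, with subcomplexes $t^k\cC^\bullet$. We claim that the complex of analytic sheaves $\cC^\bullet/t^k\cC^\bullet$ is exact for every $k\ge1$.

At a point where $t=0$, choose analytic coordinates $z_1,z_2,\dots$ in which $D$ is a union of coordinate hyperplanes and $t$ is a monomial containing $z_1$ with exponent $m>0$. Let $\xi=z_1\partial/\partial z_1$. The contraction $\iota$ with $t^\epsilon\xi$ maps $t^l\cC^j$ to $t^l\cC^{j-1}$ for all $l\geq0$. The operator
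\[
P=\iota\nabla+\nabla\iota=\mathcal L_{t^\epsilon\xi}+t^\epsilon\eta(\xi),
\]
where $\mathcal L$ is the Lie derivative, is thus a null-homotopic endomorphism of the stalk of $\cC^\bullet/t^k\cC^\bullet$. It suffices to show that it is bijective.

In case (a), $\eta(\xi)=b+\xi(h)$, where $h$ is holomorphic and $b=m\alpha+\sum\alpha_i\ord_{z_1}(x_i)$ is not an integer. The standard basis of logarithmic forms is killed by $\mathcal L_\xi$. In this basis, $P$ acts on each coefficient as $e^{-h}(\xi+b)e^h$. The operator $\xi+b$ multiplies a Laurent monomial by an element of $\Z+b$, a set bounded away from zero. It is therefore bijective on $z^I\C\{z\}$ for every Laurent monomial $z^I$. So $P$ is bijective on the stalk of each $t^l\cC^j$, hence on the quotients.

In case (b), $t\eta(\xi)+m$ is holomorphic and divisible by $t$, and $\mathcal L_{t\xi}=t\big(\mathcal L_\xi+\frac{dt}{t}\wedge\iota_\xi\big)$. So $P+m$ maps $t^l\cC^j$ into $t^{l+1}\cC^j$, and is nilpotent on $\cC^j/t^k\cC^j$. This proves the claim.

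Consequently the equation $\nabla f\equiv\omega$ modulo $t^k\cC^1$ has a unique local solution in $\cC^0/t^k\cC^0$ near every point. By uniqueness, these solutions glue to global sections $f_k$, compatible as $k$ varies. The sheaf $\cC^0/t^k\cC^0$ has projective support, so the $f_k$ are algebraic by GAGA.

\emph{Step 3. Algebraization.} Let $M^j$ be the finitely generated $\C[t]$-module of algebraic sections of $\cC^j$ on $Z'$. The operator $T(f)=\nabla f\wedge dt$ maps $\cC^0$ to $\cC^2$, and is linear over functions of $t$. By the theorem on formal functions \cite[III.11.1]{Har}, the $t$-adic completion of $M^j$ is $\varprojlim_k\Gamma(Z',\cC^j/t^k\cC^j)$. By Step 2, the completion of $T:M^0\to M^2$ sends $(f_k)_k$ to $\omega\wedge dt$. So the class of $\omega\wedge dt$ in $M^2/T(M^0)$ vanishes in the $t$-adic completion of this module. By Krull's intersection theorem, it is killed by a non-zero polynomial in $t$.

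Dividing by this polynomial, we find $f\in L$ with $\omega\wedge dt=\nabla f\wedge dt$. Then $\omega-\nabla f=g\,dt$ for some $g\in L$. Applying $\nabla$ gives $\nabla g\wedge dt=0$. By Step 1, $g=0$ and $\omega=\nabla f$.
\end{proof}

\subsection{The connection on the vertical bundle}
Fix a realization on $X$, and keep the notation of Subsection \ref{SS:isotropy}. Let $\cV=\ker d\tau\subset TU$. Near any point of $U$ we can choose a frame $v_1,\dots,v_n\in\fg$ of $TU$, and write any $v\in\fg$ as
\begin{equation}\label{E:coeff}
v=\sum_i(f_i\circ\tau)\,v_i .
\end{equation}
Here the rational functions $f_i$ on $Y$ are defined by the condition that $v-\sum f_i(y)v_i$ belongs to the subspace $y\subset\fg$. For a section $w$ of $\cV$, the bracket $[v,w]$ is again a section of $\cV$, and \eqref{E:coeff} gives $[v,w]=\sum(f_i\circ\tau)[v_i,w]$. There is thus a unique connection $\nabla$ on $\cV$ such that
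\[
\nabla_vw=[v,w]\qquad\text{for all }v\in\fg .
\]
It is flat by the Jacobi identity. When $\fh=0$, it is the reciprocal connection of \cite{BC}.

\begin{prop}\label{P:acyclic}
If $\fn/\fh$ is nilpotent and no weight is special, then $(\cV,\nabla)$ has $H^0=H^1=0$.
\end{prop}
\begin{proof}
Let $Z$ be a connected component of $U\times_Y\bG=\{(x,g):\fh_x=g\fh\}$. Since $\tau$ is a submersion, $Z$ is smooth and its projections to $U$ and to $\bG$ are submersions. In particular they are dominant. The pull-back of $\cV$ to $Z$ is trivialized by the sections
\[
\sigma_a(x,g)=(ga)(x),\qquad a\in\fn/\fh .
\]
The tangent space of $Z$ at $(x,g)$ is spanned by the velocities $\tilde v$ and $\tilde\delta$ of the curves
\[
s\mapsto(\phi^v_s(x),e^{-s\ad v}g)\quad(v\in\fg)\qquad\text{and}\qquad s\mapsto(x,ge^{s\delta})\quad(\delta\in\fs).
\]
Along the first curve, $\sigma_a$ is transported by the flow of $v$, so it is parallel. Along the second, $x$ does not move. Hence
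\[
\nabla_{\tilde v}\sigma_a=0,\qquad\nabla_{\tilde\delta}\sigma_a=\sigma_{\delta a}.
\]
For a weight $\lambda$, we have $\eta_\lambda(\tilde v)=-\lambda(\ad(g^{-1}v))=0$ and $\eta_\lambda(\tilde\delta)=\lambda(\delta)$. The flag of Lemma \ref{L:weights} therefore exhibits the pull-back of $(\cV,\nabla)$ as a successive extension of the connections $d+\eta_\lambda$.

Since $\C(\bG)\subset\C(Z)$, Lemma \ref{L:vanishing} applies to each of them. Indeed, in the first case of \eqref{E:cases} we use (a) with $t=\chi_r$ and the functions $\chi_0,\dots,\chi_{r-1}$. In the second case we use (b) with $t=1/u$ and the functions $\chi_0,\dots,\chi_r$. By the long exact sequences in cohomology, the pull-back of $(\cV,\nabla)$ to $Z$ has $H^0=H^1=0$.

The vanishing of $H^0$ on $U$ follows at once. Let $\beta$ be a closed rational $\cV$-valued $1$-form on $U$, and write $\beta=\nabla w$ on $Z$. The coefficients of $w$ in a rational frame of $\cV$ have zero derivative along the fibers of $Z\to U$, so they are algebraic over $\C(X)$. The average of the Galois conjugates of $w$ is a rational primitive of $\beta$ on $U$.
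\end{proof}

This vanishing allows us to enlarge $\fg$ to an algebraic Lie algebra without leaving $X$.

\begin{prop}\label{P:extend}
Suppose that $(\cV,\nabla)$ has $H^0=H^1=0$. For every $\delta\in\bg$ there is a unique rational vector field $\xi_\delta$ on $X$ which projects under $\tau$ to $\delta_Y$ and satisfies $[\xi_\delta,v]=\delta v$ for all $v\in\fg$. The map $\delta\mapsto\xi_\delta$ is an injective Lie algebra morphism, and $\xi_{\ad v}=v$.
\end{prop}
\begin{proof}
The difference of two such vector fields is a horizontal rational section of $\cV$, hence zero. Granting existence, uniqueness shows that $\delta\mapsto\xi_\delta$ is a morphism and that $\xi_{\ad v}=v$. It is injective because $\xi_\delta$ determines $\delta$.

For existence, choose any rational vector field $\xi$ projecting to $\delta_Y$, and set
\[
\beta(v)=[\xi,v]-\delta v\qquad(v\in\fg).
\]
Since $[\delta,\ad v]=\ad(\delta v)$, this is a section of $\cV$. We check that $\beta$ defines a $1$-form. With the notation of \eqref{E:coeff}, the vector $e^{s\delta}\big(v-\sum f_i(e^{-s\delta}y)v_i\big)$ lies in the subspace $y$ for all small $s$. Differentiating at $s=0$ and taking $y=\tau(x)$, we get the identity of vector fields
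\[
\delta v=\sum(f_i\circ\tau)\,\delta v_i+\sum\xi(f_i\circ\tau)\,v_i .
\]
The Leibniz rule gives the same identity with $[\xi,\cdot\,]$ in place of $\delta$. Subtracting, $\beta(v)=\sum(f_i\circ\tau)\beta(v_i)$, as required.

Both $[\xi,\cdot\,]$ and $\delta$ are derivations of the bracket, so
\[
\beta([v,v'])=[\beta(v),v']+[v,\beta(v')]=\nabla_v\beta(v')-\nabla_{v'}\beta(v).
\]
This says that $\beta$ is closed. Hence $\beta(v)=[v,w]$ for some rational section $w$ of $\cV$, and $\xi_\delta=\xi+w$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{THM:C}}
Clearly (3) implies (1).

\smallskip
\emph{(2) implies (3).} Take any realization. By Propositions \ref{P:acyclic} and \ref{P:extend}, the map $\ad$ identifies $\fg$ with an ideal of $\bg$, and the realization extends to $\bg$. Let $x\in U$ be a point where all the $\xi_\delta$ are regular, and write $\fh_x=g\fh$ with $g\in\bG$. Write the isotropy subalgebra of $\bg$ at $x$ as $\Ad(g)\fk$. Then
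\[
\fk\subset\fs,\qquad\fk\cap\fg=\fh,\qquad\fk+\fg=\bg .
\]
The weights are non-zero and vanish on $\fg$, so none of them vanishes on $\fk$. Hence a general element of $\fk$ acts invertibly on $\fn/\fh$.

If $v\in\fg$ normalizes $\fk$, then $[\fk,v]\subset\fk\cap\fg=\fh$. So $v$ lies in $\fn$ and its class in $\fn/\fh$ is killed by $\fk$, which forces $v\in\fh$. As $\bg=\fk+\fg$, we conclude that $N_{\bg}(\fk)=\fk$. The stabilizer $H$ of $\fk$ in $\bG$ thus has Lie algebra $\fk$ and codimension $n$. Proposition \ref{P:isotropy}, applied to the extended realization of $\bg$, gives a homogeneous quotient with target $\Ad(\bG)\cdot\fk\simeq\bG/H$.

It remains to see that the conjugacy class of $H$ does not depend on the realization. The subalgebra $\fk/\fh\simeq\bg/\fg$ of $\fs/\fh$ is abelian and self-normalizing, so it is a Cartan subalgebra. Cartan subalgebras are conjugate under inner automorphisms. Hence $\fk$ is determined by $(\fg,\fh)$ up to the action of $S$.

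\smallskip
\emph{(1) implies (2).} By assumption, some realization has a homogeneous quotient $\varphi:X\dashrightarrow G/H$ of dimension $n$. This gives an embedding $\fg\subset\Lie(G)$. For a general $x\in X$, the isotropy subalgebra $\fk\subset\Lie(G)$ at $\varphi(x)$ satisfies $\fg+\fk=\Lie(G)$ and $\fg\cap\fk=\fh_x$. After composing the embedding with an element of $\bG$, we have $\fg\cap\fk=\fh$. We retain only these Lie algebra data, so by (F3) we may assume that $G$ is linear.

Let $\hG$ be the smallest algebraic subgroup of $G$ whose Lie algebra $\hg$ contains $\fg$, and put $\hh=\fk\cap\hg$. Then $\fg+\hh=\hg$ and $\fg\cap\hh=\fh$, and $[\hg,\hg]\subset\fg$ by (F1). The adjoint action on the ideal $\fg$ gives a homomorphism $\kappa:\hG\to\Aut(\fg)$. Its image lies in $\bG$ by the minimality of $\hG$, and $d\kappa(\hh)\subset\fs$. The resulting action of $\hh$ on $\fn/\fh$ is by derivations, and factors through the abelian Lie algebra $\hh/\fh$. So $\fn/\fh$ is a direct sum of simultaneous generalized eigenspaces for $\hh$, each of which contains a simultaneous eigenvector.

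Suppose that (2) fails. We claim that there are a special form $\mu$ on $\hg$, vanishing on $\fg$, and an element $a\in\fn\setminus\fh$, such that $[b,a]\equiv\mu(b)a$ modulo $\fh$ for all $b\in\hh$.
\begin{itemize}
\item If $\fn/\fh$ is nilpotent, there is a special weight $\lambda$. Then $\mu=\lambda\circ d\kappa$ is special, and its restriction to $\hh$ is one of the simultaneous eigenvalues.
\item If $\fn/\fh$ is not nilpotent, we use Jacobson's theorem that a finite-dimensional complex Lie algebra with an invertible derivation is nilpotent \cite{Jac}. It shows that no element of $\hh$ acts invertibly on $\fn/\fh$. So one of the finitely many simultaneous eigenvalues is zero, and we take $\mu=0$.
\end{itemize}
Lemma \ref{L:adapted} and Proposition \ref{P:twist}, applied with $\fl=\C a$, now give a realization on $X$ whose homogeneous quotients all have dimension at most $n-1$. This contradicts (1). \qed

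\subsection{Pairs whose isotropy is not self-normalizing}\label{SS:examples}
We finish by proving the claims of Remark \ref{R:example}.

\begin{prop}
There is a pair $(\fg,\fh)$ of codimension $n$ which has a realization, satisfies the conditions of Theorem \ref{THM:C}, and has $\fn\ne\fh$, if and only if $n\ge3$.
\end{prop}
\begin{proof}
Let $\lambda$ be a weight of such a pair, written as in \eqref{E:eta}. The identity component $S^0$ of $S$ preserves the flag of Lemma \ref{L:weights}, so $\lambda|_\fs$ is the differential of a character of $S^0$. The natural map
\[
\big(\mathrm{Hom}(S^0,\Gm)\otimes\C\big)\oplus\mathrm{Hom}(S^0,\Ga)\longrightarrow\fs^*
\]
is injective, and $1,\alpha_1,\dots,\alpha_r$ are linearly independent over $\Q$. Hence $u,\chi_1,\dots,\chi_r$ are trivial on $S^0$. By \eqref{E:cases}, the variety $\bG/S^0$ carries two algebraically independent functions. Therefore $n=\dim Y+\dim\fn/\fh\ge3$.

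Conversely, let $n\ge3$ and $\alpha_1,\dots,\alpha_{n-1}\in\C$. On $\C^n\subset\PP^n$, with coordinates $x_1,\dots,x_{n-1},z$, let $V$ be the span of $\partial_z,x_1\partial_z,\dots,x_{n-1}\partial_z$. Let $\fg$ be spanned by $V$ and the vector fields
\[
D_i=x_i\partial_{x_i}+\alpha_iz\partial_z\qquad(1\le i\le n-1).
\]
The isotropy $\fh$ at $p=(1,\dots,1,0)$ is spanned by the $(x_j-1)\partial_z$. The value of $[D_i,(x_j-1)\partial_z]$ at $p$ is $\partial_z$ if $i=j$, and zero otherwise. So $\fn=V$ and $\dim\fn/\fh=1$.

If all the $\alpha_i$ are rational, then $\fg$ is algebraic and the only weight is zero. Otherwise, the $D_i$ span an irrational hyperplane in the Lie algebra of the diagonal torus $\Gm^n$. The group $\Gm^n\ltimes V$ then acts faithfully on $\fg$, and its image is $\bG$. Its Lie algebra is spanned by $V$, the $x_i\partial_{x_i}$ and $z\partial_z$, and $\fs=V\oplus\C z\partial_z$. The only weight $\lambda$ vanishes on $V$ and satisfies
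\[
\lambda(z\partial_z)=-1,\qquad\lambda(x_i\partial_{x_i})=\alpha_i .
\]
The group $\bG$ has no non-trivial homomorphism to $\Ga$. The differentials of its characters are the linear forms which vanish on $V$ and take integer values on $z\partial_z$ and the $x_i\partial_{x_i}$. So $\lambda$ is special exactly when all the $\alpha_i$ lie in $\Q+\Q c$ for some $c\in\C$. In all cases, condition (2) holds if and only if $1,\alpha_1,\dots,\alpha_{n-1}$ span a $\Q$-vector space of dimension at least three.
\end{proof}

\end{document}
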